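# The obstacle problem for kinetic and other degenerate stochastic PDEs with measurable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the obstacle problem for the kinetic Fokker–Planck equation with measurable coefficients is well posed. The result holds more generally for quasilinear stochastic equations built on locally Lipschitz vector fields with a drift, in an arbitrary open set. The solution is a quasi-continuous function together with a measure carried by the contact set. For deterministic equations we also prove uniqueness in the associated variational inequality and, in the linear kinetic case, Hölder continuity.

*Keywords:* obstacle problem, Kolmogorov operator, capacity, quasi-continuity, variational inequality, stochastic PDE.

## 1. Introduction

This paper concerns the kinetic Fokker–Planck equation constrained to stay above an obstacle $\psi$:
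$$\partial_tu+v\cdot\nabla_xu=\operatorname{div}_v(A\nabla_vu)+f+\nu,\qquad u\ge\psi,\qquad (u-\psi)\,\nu=0. \tag{1}$$
The matrix $A(t,x,v)$ is bounded, measurable and uniformly elliptic, and the reaction $\nu$ is an unknown nonnegative measure. Such problems arise in the optimal stopping of Langevin processes and in the pricing of American Asian options. We treat (1) as a case of
$$Yu+X^*a(u,Xu)=f(u,Xu)+\sum_{j}h_j(u,Xu)\dot B^j+\nu,\qquad u\ge\psi\quad\text{in }Q, \tag{2}$$
where $Y=\partial_t+b\cdot\nabla$ is a transport field, $X=(X_1,\dots,X_M)$ is a family of vector fields, and the $B^j$ are independent Brownian motions.

For parabolic equations, weak solutions of variational inequalities go back to Lions [14], Brezis [4] and Mignot and Puel [16]. Pierre [19, 20] solved the problem with quasi-continuous obstacles by means of parabolic potentials, and Klimsiak [13] extended his theory to semi-Dirichlet forms and measure data. Abstract theories of reduced functions and capacities are developed by Stannat [22] and, for nonlinear order-preserving operators, in [28].

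Matoussi and Stoica [15] and Denis, Matoussi and Zhang [6] treated uniformly parabolic quasilinear SPDEs with an obstacle. Yang and Zhang [25] considered a degenerate symmetric diffusion operator. These results do not cover the term $v\cdot\nabla_x$, which is not controlled by the energy and whose flow does not preserve the energy space.

For Kolmogorov operators with regular coefficients, Di Francesco, Pascucci and Polidoro [7] constructed strong solutions. Their regularity and their free boundaries are studied in [9, 3, 18]. With measurable coefficients, the equation without obstacle is well understood in the interior [10, 11], and much is known at the boundary [1, 21, 27, 23], although traces remain delicate [17].

Anceschi and Rebucci [2] posed the obstacle problem with measurable coefficients in bounded product domains. Their notion of solution requires the equation to hold in the whole domain with no reaction term, so it does not describe an obstacle that acts on the solution. Ipocoana and Rebucci [12] recently solved the obstacle problem for the Ornstein–Uhlenbeck equation and left the kinetic one open, even for constant diffusion on the torus.

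We solve the problem in both of these geometries, and for (2) in general. No bracket condition and no regularity of $Q$ are needed. The following theorem summarizes Theorems 3–5 and Propositions 4 and 6.

**Theorem 1.** *Let $a,f,h$ be Lipschitz in $(u,Xu)$ and satisfy the stochastic parabolicity condition. Let $\psi$ be quasi-continuous and lie below an Itô process of finite energy.*

1. *Problem (2) has exactly one solution $(u,\nu)$. The function $u$ is quasi-continuous, $\nu$ charges no set of zero capacity, and $\int(u-\psi)\,d\nu=0$.*
2. *The boundary condition, which is expressed through the capacity, is the usual inflow condition in kinetic product domains with Lipschitz base.*
3. *If the equation is deterministic, $\psi$ has finite energy and $Y\psi$ lies in the dual of the energy space, then $u$ is the only weak solution of the associated variational inequality. However, $Yu$ need not lie in that dual.*
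4. *For (1) with locally bounded $f$, the solution is continuous if $\psi$ is continuous, and locally Hölder continuous if $\psi$ is.*

We build a potential theory for the single linear operator $Y+\kappa(1+X^*X)$. Regularization in time is replaced by the resolvent of this operator, and boundary traces by domination by small potentials. The measurable and nonlinear coefficients enter only at the end, through a contraction argument of Zarantonello type [26].

Several tools are borrowed. Least potentials and their penalization come from [16, 19, 22], and capacities of functions from Feyel and de La Pradelle [8]. From [6] we use the splitting of the solution into a free stochastic part and a pathwise potential. We also use their estimate of the least potential above a solution of an SPDE, obtained from Itô's formula for the penalized equation.

Section 2 contains the assumptions and Section 3 the potential theory. In Section 4 we prove quasi-continuity for the SPDE without obstacle. Section 5 gives existence and uniqueness, first in the linear case and then in general. Section 6 is devoted to deterministic equations.

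## 2. Preliminaries

Let $\mathbb X$ be a Euclidean space, or the product of one with a torus, and let $\gamma$ be a measure on $\mathbb X$ with smooth positive density. Let $Q$ be any open subset of $(0,T)\times\mathbb X$, with $T<\infty$, and put $m=dt\otimes\gamma$. The vector fields $b,X_1,\dots,X_M$ are locally Lipschitz on $Q$ and have no $\partial_t$ component. We assume that $Y=\partial_t+b\cdot\nabla$ preserves $m$:
$$\int Y\varphi\,dm=0\qquad\text{for all }\varphi\in C_c^\infty(Q).$$
Integrals are taken over $Q$ with respect to $m$ unless stated otherwise. Distributions are paired with test functions through $m$, and $X^*$ is the formal adjoint of $X$.

Let $H=L^2(Q,m)$, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. We write $(u,w)_t$ for the integral of $uw$ over the time slice $t$. Put
$$\bar V=\{u\in H:Xu\in H^M\},\qquad \|u\|_V^2=\|u\|^2+\|Xu\|^2 .$$
Let $V$ be the closure of $C_c^\infty(Q)$ in $\bar V$, with dual $V'$, and set
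$$\bar W=\{u\in\bar V:Yu\in V'\},\qquad W=\bar W\cap V,$$
with the graph norm. The operator $J=1+X^*X$ maps $\bar V$ into $V'$, and it is the Riesz isometry on $V$.

We denote mollification in all variables by $u_\varepsilon$. Friedrichs' lemma states that $Du_\varepsilon-(Du)_\varepsilon\to0$ in $L^2_{loc}$ when $u\in L^2_{loc}$ and $D$ is a first-order operator with locally Lipschitz leading coefficients and a locally bounded zero-order term. Every element of $V'$ has the form $f_0+X^*f_1$ with square integrable $f_0,f_1$. Hence $u_\varepsilon\to u$ locally in $\bar V$ for $u\in\bar V$, and $F_\varepsilon\to F$ locally in $V'$ for $F\in V'$.

It follows that the chain rule holds in $\bar V$, and that compactly supported elements of $\bar V$ or $\bar W$ are limits of test functions in the respective norms. Moreover,
$$\langle Yy,\varphi\beta'(y)\rangle=-\int\beta(y)Y\varphi \tag{3}$$
for $y\in\bar W$, $\varphi\in C_c^\infty(Q)$ and $\beta\in C^2(\mathbb R)$ with $\beta''$ bounded.

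The Brownian motions are defined on a filtered probability space satisfying the usual conditions. A random element $F$ of $V$, $H$ or $V'$ is *adapted* if $1_{\{t<s\}}F$ is $\mathcal F_s$-measurable for all $s$. For functions, this amounts to having a predictable version. We denote by $\mathbb V$, $\mathbb H$, $\mathbb V'$ and $\mathbb H(\ell^2)$ the corresponding spaces of adapted square integrable random elements.

The coefficients $a,f,h$ are predictable functions of $(\omega,t,y)$ and depend on $(s,\xi)\in\mathbb R\times\mathbb R^M$. They take values in $\mathbb R^M$, $\mathbb R$ and $\ell^2$ respectively.

**Assumption (H).** The functions $a,f,h$ are uniformly Lipschitz in $(s,\xi)$, and for some $\theta>0$,
$$2\big(a(s,\xi)-a(s,\xi')\big)\cdot(\xi-\xi')-|h(s,\xi)-h(s,\xi')|^2\ge\theta|\xi-\xi'|^2 .$$

**Assumption (I).** The functions $a(0,0)$, $f(0,0)$ and $h(0,0)$ are square integrable on $\Omega\times Q$.

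We define $\mathcal A:\bar V\to V'$ by $\mathcal Au=X^*a(u,Xu)-f(u,Xu)$, and we write $h(u)$ for $h(u,Xu)$.

**Example 1.** The *kinetic case* is $Y=\partial_t+v\cdot\nabla_x$ and $X=\nabla_v$, with $x\in\mathbb R^d$ or $\mathbb T^d$. Here $\gamma$ is Lebesgue measure in $x$ times Lebesgue or standard Gaussian measure in $v$. Other examples are Kolmogorov chains of any length, the fields $Y=\partial_t-e^v\partial_x$ and $X=\partial_v$ of arithmetic Asian options, and the parabolic case $b=0$, $X=\nabla$.

## 3. Potential theory

Fix $\kappa>0$ and put $L=Y+\kappa J$.

### 3.1. Potentials and the boundary condition

**Definition 1.** The cone of *potentials* is $\mathcal P=\{p\in V:\ p\ge0,\ Lp\ge0\}$. For measurable $\varphi$ we set
$$\|\varphi\|_*=\inf\{\|p\|_V:\ p\in\mathcal P,\ p\ge|\varphi|\text{ a.e.}\}.$$
Let $\mathcal Z$ be the space of $\varphi\in H$ such that $\inf_K\|\varphi1_{Q\setminus K}\|_*=0$, where $K$ runs over the compact subsets of $Q$. Put $W_0=W\cap\mathcal Z$.

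Membership of $\mathcal Z$ is our homogeneous boundary condition. Since $\mathcal P$ is a closed convex cone, $\|\cdot\|_*$ is countably subadditive. It dominates $\|\cdot\|$, and $\mathcal Z$ is closed for it.

**Lemma 1.** *Let $y\in\bar V$ and $F\in V'$ satisfy $Ly\le F$ and $y^+\in\mathcal Z$. Then $y^+\in V$, and for every smooth nonincreasing $\chi=\chi(t)\ge0$,*
$$\kappa\int\chi\,\big(|y^+|^2+|Xy^+|^2\big)\le\langle F,\chi y^+\rangle .$$

*Proof.* Suppose first that $y^+$ has compact support. Then $(y_\varepsilon)^+$ is supported in a fixed compact set and converges weakly to $y^+$ in $V$. We have $Yy\le F-\kappa Jy$, so Friedrichs' lemma gives
$$0\le-\tfrac12\int\chi'\,|(y_\varepsilon)^+|^2=\int\chi\,(y_\varepsilon)^+Yy_\varepsilon\le\langle F-\kappa Jy,\chi\,(y_\varepsilon)^+\rangle+o(1).$$
Letting $\varepsilon\to0$ proves the inequality.

In general, choose $e_j\in\mathcal P$ with $\|e_j\|_V\to0$ and $y\le e_j$ outside a compact set. The first case applies to $y-e_j$. With $\chi=1$ it shows that $(y-e_j)^+$ is bounded in $V$. This sequence therefore converges weakly to $y^+$, and the inequality passes to the limit. ∎

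We record three consequences. Applying the lemma to $w$ and $-w$ gives
$$\kappa\|w\|_V^2\le\langle Lw,w\rangle,\quad\text{that is,}\quad\langle Yw,w\rangle\ge0\qquad(w\in W_0). \tag{4}$$
If $w\in W_0$ and $s\in\bar V$ satisfies $s\ge0$ and $Ls\ge0$, then
$$\kappa\|(w-s)^+\|_V^2\le\langle Lw,(w-s)^+\rangle. \tag{5}$$
Finally we have the *minimum principle*: if $y\in\bar V$, $y^-\in\mathcal Z$ and $Ly\ge0$, then $y\ge0$.

**Lemma 2.** *For $\lambda\ge0$ and $F\in H$ there is a unique $w=G_\lambda F\in W_0$ with $Lw+\lambda w=F$. The operator $G_\lambda$ preserves positivity and has norm at most $(\kappa+\lambda)^{-1}$ on $H$. It is causal: $G_\lambda F$ vanishes on $\{t<s\}$ if $F$ does. If $p\in\mathcal P$, then $\lambda G_\lambda p\in\mathcal P$ and $\lambda G_\lambda p\le p$.*

*Proof.* Uniqueness, the bound, positivity and causality follow from (4) and Lemma 1. By the bound and a Neumann series, existence for $\lambda=0$ implies existence for all $\lambda$. So let $\lambda=0$ and, by linearity, $F\ge0$.

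Exhaust $Q$ by relatively compact open sets $Q_k$. For $\delta>0$, the Lax–Milgram theorem gives $w\in H_0^1(Q_k)$ such that
$$\delta\int\nabla w\cdot\nabla\varphi+\langle Lw,\varphi\rangle=(F,\varphi)\qquad\text{for all }\varphi\in H^1_0(Q_k),$$
where $\nabla$ is the gradient in all variables. Testing with $w^-$ and with $w$ gives $w\ge0$ and $\delta\|\nabla w\|^2+\kappa\|w\|_V^2\le(F,w)$.

Now let $0\le\varphi\in C_c^\infty(Q)$ and test with $\varphi\min(w/\eta,1)$. We drop the nonnegative terms containing $1/\eta$ and let $\eta\to0$. This shows that the left side above is at most $(F,\varphi)$ for all such $\varphi$. Letting $\delta\to0$ along a subsequence, we obtain $w_k\in V$, supported in $\bar Q_k$, with
$$w_k\ge0,\qquad Lw_k\le F\ \text{ in }Q,\qquad Lw_k=F\ \text{ in }Q_k,\qquad\kappa\|w_k\|_V\le\|F\|. \tag{6}$$

A subsequence converges weakly to some $w\in V$ with $w\ge0$ and $Lw=F$. Lemma 1 gives $w_k\le w$. Thus $e_k=w-w_k$ is a potential, it equals $w$ outside $\bar Q_k$, and it tends weakly to zero. By Mazur's lemma, some convex combinations of the $e_k$ have arbitrarily small norm. Hence $w\in\mathcal Z$, and so $w\in W_0$.

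For the last assertion, put $w=\lambda G_\lambda p$. Then $Lw=\lambda(p-w)$, and (5) gives $w\le p$. Hence $Lw\ge0$. ∎

**Lemma 3.** *Let $\psi$ be measurable with $\psi^+\in H$.*

1. *For each $n$ there is a unique $p_n\in W_0$ with $Lp_n=n(\psi-p_n)^+$. We have $0\le p_n\le p_{n+1}$, and $p_n\le s$ for every potential $s\ge\psi$.*
2. *If $\liminf\|p_n\|_V<\infty$, then $R\psi:=\sup_np_n$ is the least potential above $\psi$.*
3. *If $\psi\le w$ with $w\in W_0$, then $\|p_n\|_V\le2\kappa^{-1}\|Lw\|_{V'}$.*

*Proof.* The equation reads $p_n=nG_n\max(\psi,p_n)$, and the right side is a strict contraction on $H$. The inequalities in (1) follow from Lemma 1.

For (2), a subsequence converges weakly in $V$, so $\sup_n p_n\in\mathcal P$. Along this subsequence $n\int(\psi-p_n)^+\varphi=\langle Lp_n,\varphi\rangle$ is bounded for each test function $\varphi$. Hence $\sup_n p_n\ge\psi$.

For (3), we have $p_n<w$ wherever $Lp_n\ne0$. So (4) gives $\kappa\|p_n-w\|_V^2\le\langle Lw,w-p_n\rangle$. Also $\kappa\|w\|_V\le\|Lw\|_{V'}$ by (4). ∎

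**Proposition 1.** *The operator $L:W_0\to V'$ is bijective. Its inverse $G$ is causal and satisfies*
$$\|GF\|_V+\|GF\|_*\le C\|F\|_{V'}. \tag{7}$$
*Different values of $\kappa$ give equivalent norms $\|\cdot\|_*$, hence the same spaces $\mathcal Z$ and $W_0$.*

*Proof.* For $w\in W_0$ we have $|w|\le Rw+R(-w)$. With (4) and Lemma 3 this gives (7) on the range of $L$. The range contains $H$, which is dense in $V'$, and $\mathcal Z$ is closed for $\|\cdot\|_*$. The first assertions follow.

Let primes refer to another value $\kappa'$. For $p\in\mathcal P$ put $w=(\kappa'-\kappa)G'Jp$. Then $L'(p-w)=Lp\ge0$. So $p-w+R'w$ belongs to $\mathcal P'$, dominates $p$, and has norm at most $C\|p\|_V$. ∎

### 3.2. Capacity

**Definition 2.** For a function $\varphi$ defined everywhere on $Q$, set
$$c(\varphi)=\inf\{\|g\|_*:\ g\text{ lower semicontinuous},\ g\ge|\varphi|\text{ everywhere}\},$$
and $\operatorname{cap}(E)=c(1_E)^2$. A property holds *q.e.* if it holds outside a set of zero capacity. A function is *quasi-continuous* if its restrictions to the complements of open sets of arbitrarily small capacity are finite and continuous. The space $\mathcal C$ is the closure of $C_c^\infty(Q)$ for $c$, functions equal q.e. being identified.

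These notions do not depend on $\kappa$. Test functions belong to $W_0$, so compact sets have finite capacity and $C_c(Q)\subset\mathcal C$.

**Lemma 4.**

1. *$\mathcal C$ is a Banach lattice of quasi-continuous functions, $\mathcal C\subset\mathcal Z$, and $c=\|\cdot\|_*$ on $\mathcal C$.*
2. *An inequality between quasi-continuous functions which holds a.e. holds q.e.*
3. *If $\varphi$ is quasi-continuous and $|\varphi|\le\varphi_0$ with $\varphi_0\in\mathcal C$, then $\varphi\in\mathcal C$.*

*Proof.* The functional $c$ is countably subadditive. If $g\ge|\varphi|$ is lower semicontinuous, then the open set $\{g>r\}$ has capacity at most $r^{-2}\|g\|_*^2$. Hence every Cauchy sequence has a subsequence which converges for $c$, and uniformly outside open sets of arbitrarily small capacity. This gives completeness and quasi-continuity. We have $\|\cdot\|_*\le c$, with equality on continuous functions and therefore on $\mathcal C$. The rest of (1) is clear.

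A bounded quasi-continuous function with compact support belongs to $\mathcal C$. Indeed, by Tietze's theorem it agrees, outside a set of small capacity, with an element of $C_c(Q)$ having the same bound.

If $\varphi_1\le\varphi_2$ a.e., apply this to $\chi\min((\varphi_1-\varphi_2)^+,1)$, with $\chi$ a cut-off function. Its norm $c=\|\cdot\|_*$ is zero, which gives (2).

For (3), let $0\le\chi_k\in C_c(Q)$ tend to $\varphi_0$. The functions $(\varphi\wedge\chi_k)\vee(-\chi_k)$ belong to $\mathcal C$ and differ from $\varphi$ by at most $|\varphi_0-\chi_k|$. ∎

From now on we always choose the quasi-continuous version of a function when there is one.

**Proposition 2.** *Every element of $\bar W$ has a quasi-continuous version, and $W_0=W\cap\mathcal C$. For $\varphi\in\mathcal C$ we have $\lambda G_\lambda\varphi\to\varphi$ in $\mathcal C$ as $\lambda\to\infty$.*

*Proof.* Let $w\in\bar W$ and $\chi\in C_c^\infty(Q)$. Then $\chi w$ is a limit of test functions in $W$, so $\chi w\in\mathcal C$ by (7). A partition of unity shows that $w$ is quasi-continuous. If $w\in W_0$, then $\|w-\chi w\|_*$ can be made arbitrarily small, so $w\in\mathcal C$.

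By Lemma 2, $\lambda G_\lambda$ is a contraction for $\|\cdot\|_*$. It therefore suffices to prove the convergence for a test function $\varphi$. In that case $\varphi-\lambda G_\lambda\varphi=G_\lambda L\varphi$ with $L\varphi\in H$. This first shows that $\lambda G_\lambda\to I$ strongly on $H$. Consequently $LG_\lambda L\varphi=L\varphi-\lambda G_\lambda L\varphi\to0$ in $H$, and (7) concludes the proof. ∎

For $p\in\mathcal P$, the distribution $Lp$ is a nonnegative Radon measure, denoted by $\nu^p$. For $\chi\in C_c^\infty(Q)$ put $N_\chi(p)=\|\chi Xp\|+\|p\|$.

**Lemma 5.** *For every $p\in\mathcal P$ and every Borel function $\varphi$,*
$$\int\chi^2|\varphi|\,d\nu^p\le C_\chi N_\chi(p)\,c(\varphi). \tag{8}$$
*In particular $\nu^p$ charges no set of zero capacity. If $p_k,p\in\mathcal P$, $p_k\to p$ in $H$ and $N_\chi(p_k)$ is bounded, then*
$$\int\chi^2\varphi\,d\nu^{p_k}\to\int\chi^2\varphi\,d\nu^p\qquad\text{for all }\varphi\in\mathcal C.$$

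*Proof.* Let $g\ge|\varphi|$ be lower semicontinuous, and let $e\in\mathcal P$ satisfy $e\ge g$ a.e. By lower semicontinuity and Friedrichs' lemma,
$$\int\chi^2g\,d\nu^p\le\liminf\int\chi^2e\,(Lp)_\varepsilon=\liminf\langle Lp_\varepsilon,\chi^2e\rangle .$$
Add the nonnegative quantity $\langle Le,\chi^2p_\varepsilon\rangle$. The terms containing $Yp_\varepsilon$ cancel, and we get
$$\langle Lp_\varepsilon,\chi^2e\rangle\le-\int e\,p_\varepsilon Y(\chi^2)+\kappa\langle Jp_\varepsilon,\chi^2e\rangle+\kappa\langle Je,\chi^2p_\varepsilon\rangle .$$
The limit of the right side is at most $C_\chi N_\chi(p)\|e\|_V$, which proves (8). The convergence holds for test functions, and (8) extends it to $\mathcal C$. ∎

### 3.3. The linear obstacle problem

**Proposition 3.** *Let $\psi$ be quasi-continuous with $\psi^+\in\mathcal C$, and assume that $\liminf\|p_n\|_V<\infty$ in Lemma 3. Then $p=R\psi$ is the unique $u\in V\cap\mathcal C$ such that $u\ge\psi$ and $Lu$ is a nonnegative measure carried by $\{u=\psi\}$.*

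*Proof.* *Step 1: $p\in\mathcal C$.* Put $\varphi=\psi^+$ and $q_\lambda=\lambda G_\lambda p$. Then $q_\lambda\in\mathcal P\cap W_0$ and $\lambda G_\lambda\varphi\le q_\lambda\le p$. If $e\in\mathcal P$ dominates $|\varphi-\lambda G_\lambda\varphi|$, then $q_\lambda+e$ is a potential above $\psi$, so $p\le q_\lambda+e$. Hence
$$\|p-q_\lambda\|_*\le\|\varphi-\lambda G_\lambda\varphi\|_*\to0 .$$
Thus $p\in\mathcal C$, and $q_\lambda\to p$ in $\mathcal C$.

*Step 2: the contact condition.* For $n\ge k$, the measure $\nu^{p_n}=n(\psi-p_n)^+m$ vanishes on $\{p_k>\psi\}$. Apply Lemma 5, along a subsequence bounded in $V$, to a cut-off of $\min((p_k-\psi)^+,1)$. This gives $p_k\le\psi$ $\nu^p$-a.e., and therefore $\lambda G_\lambda p_k\le\psi$ $\nu^p$-a.e.

By (7), $\lambda G_\lambda p_k\to q_\lambda$ in $\mathcal C$ as $k\to\infty$. By (8), convergence in $\mathcal C$ implies convergence in $L^1_{loc}(\nu^p)$. Letting $k\to\infty$ and then $\lambda\to\infty$, we obtain $p\le\psi$ $\nu^p$-a.e. The reverse inequality holds q.e.

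*Step 3: uniqueness.* Let $u$ be as in the statement. The minimum principle gives $u\in\mathcal P$, so $u\ge p$. Since $\psi\le p\le u$ q.e., we have $u=p$ $\nu^u$-a.e.

Put $u_\lambda=\lambda G_\lambda u$, so that $0\le u_\lambda\le u$. By (3) and (8),
$$\tfrac\kappa2\|\chi Xu_\lambda\|^2-C_\chi\|u\|^2\le(Lu_\lambda,\chi^2u_\lambda)\le C_\chi N_\chi(u_\lambda)\|u\|_V .$$
Hence $N_\chi(u_\lambda)$ is bounded for every $\chi$.

Choose $e\in\mathcal P$ of small norm with $u\le e$ outside a compact set $K$, and take $\chi=1$ on $K$. Then $(u_\lambda-p-e)^+\le\chi^2(u-p)$. By (5) and Lemma 5,
$$\kappa\|(u_\lambda-p-e)^+\|_V^2\le\int\chi^2(u-p)\,d\nu^{u_\lambda}\longrightarrow\int\chi^2(u-p)\,d\nu^u=0 .$$
So $u\le p+e$. Since $\|e\|_V$ is arbitrarily small, $u=p$. ∎

### 3.4. The inflow condition

Consider the kinetic case with $Q=U\times O$, where $U$ is a bounded Lipschitz domain in the variables $(t,x)$. Let $O$ be either a bounded open set with Lebesgue measure or $\mathbb R^d$ with Gaussian measure. Then $V=L^2(U;H^1_0(O))$, and multiplication by $|v|$ maps $V$ into $H$.

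On $\Sigma=\partial U\times O$ put $\mathfrak n=(1,v)\cdot n_U$, where $n_U$ is the outer normal. Let $\sigma$ be $|\mathfrak n|$ times the product of the surface and velocity measures. This is a finite measure.

**Proposition 4.** *Restriction to $\Sigma$ extends to a trace on $W$, continuous for convergence in $\sigma$-measure. The space $W_0$ consists of the $w\in W$ whose trace vanishes $\sigma$-a.e. on the inflow boundary $\{\mathfrak n<0\}$.*

*Proof.* Use a partition of unity in $(t,x)$ and mollify in $(t,x)$ only, with kernels shifted into $U$. This mollification commutes with $Y$ and $\nabla_v$, so $C^1(\bar U;H_0^1(O))$ is dense in $W$. The approximants of a nonnegative or bounded function are nonnegative or uniformly bounded.

For $w$ in this dense class, the divergence theorem gives
$$\langle Yw,\varphi\beta'(w)\rangle+\int\beta(w)Y\varphi=\int_\Sigma\varphi\,\beta(w)\operatorname{sgn}\mathfrak n\,d\sigma. \tag{9}$$
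Here $\varphi$ is smooth on $\bar U\times O$ with compact support in $v$. If $\beta'(0)=0$, we may also take $\varphi=1$. With $\beta(r)=r^2/(1+r^2)$ and $|\varphi|\le1$ we get
$$\int_\Sigma\beta(w)\,d\sigma\le\int_\Sigma|\varphi-\operatorname{sgn}\mathfrak n|\,d\sigma+C_\varphi\|w\|_W^2 .$$
The first term on the right can be made arbitrarily small, which gives the trace. Formula (9) extends to all $w\in W$ when $\beta,\beta',\beta''$ are bounded. It also extends to bounded $w\in W$ with $\beta(r)=r$.

Let $W_{tr}$ be the closed subspace of functions with zero inflow trace. For $w\in W_{tr}$, use (9) with $\varphi=1$ and $\beta(r)=r^2/(2+2r^2/j^2)$, and let $j\to\infty$. This gives $\langle Yw,w\rangle\ge0$, so $L$ is injective on $W_{tr}$. Since $L$ maps $W_0$ onto $V'$, it remains to prove that $W_0\subset W_{tr}$.

By density it suffices to consider $w=GF$ with $0\le F\in C_c^\infty(Q)$. Lemma 1 gives $0\le w\le\sup F/\kappa$. The functions $w_k$ in (6) have compact support. Hence, for every $\varphi\ge0$ as in (9),
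$$-\int w_kY\varphi+\kappa\langle Jw_k,\varphi\rangle\le(F,\varphi).$$
In the limit this reads $-\int wY\varphi\le\langle Yw,\varphi\rangle$. By (9), $w\operatorname{sgn}\mathfrak n\ge0$ $\sigma$-a.e. Since the trace of $w$ is nonnegative, $w\in W_{tr}$. ∎

## 4. Quasi-continuity for the SPDE without obstacle

For $h\in\mathbb H(\ell^2)$, let $h\dot B$ denote the random distribution $\varphi\mapsto\sum_j\int_0^T(h_j,\varphi)_t\,dB^j_t$. Equations involving it are required to hold almost surely for each test function.

**Theorem 2.** *For $F\in\mathbb V'$ and $h\in\mathbb H(\ell^2)$ there is a unique $z=Z(F,h)\in\mathbb V$ which belongs to $\mathcal C$ almost surely and satisfies $Lz=F+h\dot B$. The map $Z$ is linear, and*
$$2\kappa\,\mathbb E\|z\|_V^2\le2\,\mathbb E\langle F,z\rangle+\mathbb E\|h\|^2. \tag{10}$$
*If $\psi$ is predictable and $\psi\le z$, the functions $p_n$ of Lemma 3, constructed pathwise, are adapted and satisfy*
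$$\mathbb E\|p_n\|_V^2\le C\,\mathbb E\big(\|F\|_{V'}^2+\|h\|^2\big). \tag{11}$$

*Proof.* Uniqueness follows from the minimum principle. For existence, suppose first that $h$ is a finite sum $\sum_i\eta_i\varphi_ie_{j_i}$. Here the $\eta_i$ are bounded real predictable processes, $\varphi_i\in C_c^\infty(Q)$, and $(e_j)$ is the canonical basis of $\ell^2$. Such $h$ are dense in $\mathbb H(\ell^2)$. Put
$$N_i=\int_0^\cdot\eta_i\,dB^{j_i},\qquad w=G\Big(F-\sum_iN_iL\varphi_i\Big),\qquad z=w+\sum_iN_i\varphi_i .$$
By causality, $w$ is adapted. By Proposition 2, $z\in\mathcal C$. Integration by parts in time gives $Lz=F+h\dot B$.

The functions $t\mapsto(w,\varphi_i)_t$ are adapted, absolutely continuous and compactly supported in $(0,T)$. Testing the equation of $w$ against $z$ gives
$$\kappa\|z\|_V^2+\langle Yw,w\rangle+\sum_i\int_0^TN_i\,d(w,\varphi_i)_t+\frac12\sum_{i,l}\int_0^TN_iN_l\,d(\varphi_i,\varphi_l)_t=\langle F,z\rangle .$$
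The second term is nonnegative by (4). The third equals $-\sum_i\int(w,\varphi_i)_t\,dN_i$ and has mean zero. By Itô's formula, the fourth has mean $-\frac12\mathbb E\|h\|^2$. This proves (10).

The iteration in Lemma 3 converges in $\mathbb H$, so $p_n$ is adapted and square integrable. Moreover,
$$p_n-z=Z\big(n(\psi-p_n)^+-F,\,-h\big),\qquad (\psi-p_n)^+(p_n-z)\le0 .$$
Applying (10) to $p_n-z$ and to $z$ gives (11). Now take $\psi=z$, and then $\psi=-z$ with the opposite data. By Fatou's lemma,
$$c(z)\le\|Rz+R(-z)\|_V,\qquad\mathbb E\|Rz+R(-z)\|_V^2\le C\,\mathbb E\big(\|F\|_{V'}^2+\|h\|^2\big).$$

For general $h$, choose approximations of the above form whose successive differences are summable in $\mathbb H(\ell^2)$. The corresponding solutions converge in $\mathbb V$, and almost surely in $\mathcal C$. The limit solves the equation and satisfies (10). The proof of (11) then applies unchanged. ∎

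We call $S\in\mathbb V$ an *Itô process of finite energy* if $S\in\mathcal C$ almost surely and $YS=F+h\dot B$ for some $F\in\mathbb V'$ and $h\in\mathbb H(\ell^2)$. In that case $S=Z(F+\kappa JS,h)$ for every $\kappa$.

## 5. Existence and uniqueness

### 5.1. Weak solutions

**Assumption (O).** The obstacle $\psi$ is predictable and almost surely quasi-continuous. There is an Itô process of finite energy $S$ such that $\psi\le S$.

**Definition 3.** A *solution* of (2) is a pair $(u,\nu)$ with the following properties.

1. $u\in\mathbb V$, and almost surely $u\in\mathcal C$ and $u\ge\psi$.
2. $\nu$ is a random nonnegative Radon measure on $Q$ which charges no set of zero capacity.
3. $Yu+\mathcal Au=h(u)\dot B+\nu$.
4. $\int(u-\psi)\,d\nu=0$ almost surely.

**Theorem 3.** *Under (H), (I) and (O), problem (2) has a unique solution.*

### 5.2. The linear case

**Proposition 5.** *Assume (O), and let $F\in\mathbb V'$ and $h\in\mathbb H(\ell^2)$. The obstacle problem for $Lu=F+h\dot B+\nu$ has a unique solution $u=\mathcal R(F,h)$. Moreover,*
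$$\kappa^2\,\mathbb E\|\mathcal R(F,h)-\mathcal R(F',h')\|_V^2\le\mathbb E\|F-F'\|_{V'}^2+\kappa\,\mathbb E\|h-h'\|^2. \tag{12}$$

*Proof.* Let $z=Z(F,h)$. The obstacle $\psi-z$ is quasi-continuous and lies below the Itô process $S-z$. So $(\psi-z)^+\in\mathcal C$ by Lemma 4.

By (11), the penalized functions $p_n$ associated with $\psi-z$ are bounded in $\mathbb V$. Hence $\liminf\|p_n\|_V<\infty$ almost surely, and $p_n\to p=R(\psi-z)$ weakly in $\mathbb V$. Proposition 3, applied pathwise, shows that $(z+p,\nu^p)$ is a solution. If $u$ is any solution, the same proposition gives $u-z=p$.

Put $u_n=z+p_n=Z(F+n(\psi-u_n)^+,h)$, and define $u_n'$ in the same way from $(F',h')$. The function $r\mapsto(\psi-r)^+$ is nonincreasing, so (10) gives
$$2\kappa\,\mathbb E\|u_n-u_n'\|_V^2\le2\,\mathbb E\langle F-F',u_n-u_n'\rangle+\mathbb E\|h-h'\|^2 .$$
Young's inequality and weak lower semicontinuity yield (12). ∎

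### 5.3. Proof of Theorem 3

By (H) and Young's inequality, for $u,u'\in V$,
$$2\langle\mathcal Au-\mathcal Au',u-u'\rangle-\|h(u)-h(u')\|^2\ge\tfrac\theta2\|X(u-u')\|^2-C\|u-u'\|^2 .$$
Multiply $u$, $\psi$, $S$ and $\nu$ by $e^{-Kt}$. This preserves the assumptions and Definition 3, and it adds $2K\|u-u'\|^2$ to the left side. Taking $K$ large, we may assume that
$$2\langle\mathcal Au-\mathcal Au',u-u'\rangle-\|h(u)-h(u')\|^2\ge\theta_0\|u-u'\|_V^2,$$
$$\|\mathcal Au-\mathcal Au'\|_{V'}\le\Lambda_0\|u-u'\|_V,$$
with positive constants $\theta_0$ and $\Lambda_0$.

Choose $\kappa>\Lambda_0^2/\theta_0$, and define $\Phi:\mathbb V\to\mathbb V$ by
$$\Phi(u)=\mathcal R\big(\kappa Ju-\mathcal Au,\ h(u)\big).$$
By Proposition 5, the solutions of (2) correspond exactly to the fixed points of $\Phi$. Write $\Delta$ for the difference of the values at $u$ and $u'$. Since $J$ is the Riesz isometry,
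$$\|\kappa J\Delta u-\Delta\mathcal A\|_{V'}^2+\kappa\|\Delta h\|^2=\kappa^2\|\Delta u\|_V^2-\kappa\big(2\langle\Delta\mathcal A,\Delta u\rangle-\|\Delta h\|^2\big)+\|\Delta\mathcal A\|_{V'}^2 .$$
The right side is at most $(\kappa^2-\kappa\theta_0+\Lambda_0^2)\|\Delta u\|_V^2$. By (12), $\Phi$ is a strict contraction. The measure $\nu$ is determined by $u$ through the equation. ∎

## 6. The deterministic problem

Assume now that $h=0$ and that the data are not random. We also allow a boundary datum $g\in\bar W$, which carries the initial, inflow and lateral values. Let $\psi$ be quasi-continuous and assume that
$$\mathbb K=\{w\in g+W_0:\ w\ge\psi\}\ne\emptyset .$$
The equation for $u-g$ satisfies (H), (I) and (O), since $Yg$ can be absorbed into $a$ and $f$. Theorem 3 therefore gives a unique solution $(u,\nu)$ with $u-g\in V\cap\mathcal C$.

Take $\kappa=1$ and $z=G(J(u-g)-\mathcal Au-Yg)$. By Proposition 3, $u=g+z+R(\psi-g-z)$. Lemma 3 then provides $u_n=g+z+p_n\in g+W_0$ which increase to $u$, converge weakly to $u$ in $\bar V$, and satisfy
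$$Yu_n+\mathcal Au=J(u-u_n)+\nu_n,\qquad\nu_n=n(\psi-u_n)^+\to\nu\ \text{ vaguely}. \tag{13}$$

**Lemma 6.** *Let $\zeta\in\bar W$, $y=u-\zeta$ and $y_n=u_n-\zeta$. For $\varphi\in C_c^\infty(Q)$ and $\beta\in C^2$ with $\beta''$ bounded,*
$$-\int\beta(y)Y\varphi+\langle Y\zeta+\mathcal Au,\varphi\beta'(y)\rangle=\lim_n\int\varphi\,\Big(\beta'(y_n)\nu_n-\beta''(y_n)|X(u_n-u)|^2\Big).$$

*Proof.* Test (13) with $\varphi\beta'(y_n)$, which converges weakly in $V$ to $\varphi\beta'(y)$, and use (3). We have $X(u_n-u)\to0$ weakly, while $\beta'(y_n)X\varphi$ and $\varphi\beta''(y_n)Xy$ converge strongly. Hence
$$\langle J(u_n-u),\varphi\beta'(y_n)\rangle=\int\varphi\beta''(y_n)|X(u_n-u)|^2+o(1),$$
and the identity follows. ∎

### 6.1. The variational inequality

**Theorem 4.** *Let $\psi\in\bar W$. Then $u$ is the unique function in $g+V$ such that $u\ge\psi$ and*
$$\langle Yw+\mathcal Au,\,w-u\rangle\ge0\qquad\text{for all }w\in\mathbb K. \tag{14}$$
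*If moreover $Y\psi+\mathcal A\psi\le\mu$ for some nonnegative $\mu\in V'$, then the Lewy–Stampacchia inequality $0\le\nu\le\mu$ holds, and $u\in\mathbb K$.*

*Proof.* *Existence.* For $w\in\mathbb K$, (13) gives
$$\langle Yw+\mathcal Au,w-u_n\rangle=\langle Y(w-u_n),w-u_n\rangle+(\nu_n,w-u_n)+\|u-u_n\|_V^2+\langle J(u-u_n),w-u\rangle .$$
The first three terms on the right are nonnegative, and the last tends to zero. This proves (14).

*Uniqueness.* We may assume that $g=0$. Let $u^1$ be any solution of the variational inequality, and put $F=Ju^1-\mathcal Au^1$. Let $u^2$ solve the obstacle problem $Lu^2=F+\nu^2$ in the sense of Definition 3. It suffices to show that $u^1=u^2$, since Theorem 3 then gives $u^1=u$.

Both functions satisfy $\langle Yw+Ju^i-F,w-u^i\rangle\ge0$ for $w\in\mathbb K$. As in [14, 4], we add these inequalities. With $\bar u=(u^1+u^2)/2$ we get
$$\tfrac14\|u^1-u^2\|_V^2+\|w-\bar u\|_V^2\le\langle Lw-F,w-\bar u\rangle. \tag{15}$$

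To construct a suitable $w$, put $\psi_0=GL\psi$ and $s=\psi_0-\psi$. Then $Ls=0$, and $s^-\in\mathcal Z$ because $\mathbb K\neq\emptyset$. By the minimum principle, $s\ge0$.

Let $y=\bar u-\psi_0$, so that $y\ge-s$, and put $y_\lambda=\lambda G_\lambda y$. Inequality (5), applied to $-y_\lambda$, gives $y_\lambda\ge-s$. Thus $w=\psi_0+y_\lambda$ belongs to $\mathbb K$, and (15) becomes
$$\tfrac14\|u^1-u^2\|_V^2+\|y_\lambda-y\|_V^2+\lambda\|y_\lambda-y\|^2\le\langle L\psi-F,y_\lambda-y\rangle .$$
Hence $y_\lambda-y$ is bounded in $V$ and tends to zero in $H$. It therefore tends to zero weakly in $V$, and $u^1=u^2$.

*The Lewy–Stampacchia inequality.* Use Lemma 6 with $\zeta=\psi$ and $\varphi\ge0$. Take $\beta$ concave, with $\beta(r)=r$ for $r\le0$, $\beta'=0$ on $[\delta,\infty)$ and $|\beta''|\le C/\delta$. Then $\beta'(y_n)\nu_n=\nu_n$, so
$$\int\varphi\,d\nu\le-\int\beta(y)Y\varphi+\langle\mu,\varphi\rangle+\langle\mathcal Au-\mathcal A\psi,\varphi\beta'(y)\rangle .$$
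The first term on the right is $O(\delta)$. Let $\Delta a$ and $\Delta f$ be the differences of the coefficients at $u$ and at $\psi$. The last term equals
$$\int\beta'(y)\,(\Delta a\cdot X\varphi-\varphi\,\Delta f)+\int\varphi\,\beta''(y)\,\Delta a\cdot Xy .$$
The first integral tends to zero with $\delta$, because $\Delta a$ and $\Delta f$ vanish a.e. on $\{y=0\}$. The second is at most $C\delta$, because (H) gives $\Delta a\cdot Xy\ge-Cy^2$. So $\nu\le\mu$. Consequently $\nu\in V'$ and $u-g\in W\cap\mathcal C=W_0$. ∎

### 6.2. Hölder continuity

**Theorem 5.** *In the kinetic case, let $a=A\xi$ and $f=f_1\cdot\xi+f_0$. Assume that $A$ is symmetric, measurable, bounded and uniformly elliptic, that $f_1$ is bounded, and that $f_0\in H\cap L^\infty_{loc}$. If $\psi$ is continuous, then $u$ is continuous, and the equation holds without reaction in the open set $\{u>\psi\}$. If $\psi$ is locally Hölder continuous, so is $u$.*

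*Proof.* The statement is local, so a Gaussian weight only adds a bounded term to $f_1$. We work with Lebesgue measure and the cylinders
$$Q_r(z_0)=\{-r^2<t-t_0\le0,\ |x-x_0-(t-t_0)v_0|<r^3,\ |v-v_0|<r\}.$$

Following Guerand and Mouhot [11], a function $w\in L^\infty_tL^2_{x,v}\cap L^2_{t,x}H^1_v$ is a *subsolution* with source $f_0$ if
$$-\int\beta(w)Y\varphi+\int A\nabla_v\beta(w)\cdot\nabla_v\varphi\le\int\big(f_1\cdot\nabla_v\beta(w)+f_0\beta'(w)\big)\varphi \tag{16}$$
for all test functions $\varphi\ge0$ and all $\beta\in C^2$ with $\beta',\beta''$ nonnegative and bounded. It is a *supersolution* if $-w$ is a subsolution with source $-f_0$.

We use two of their results, for bounded sources. Nonnegative subsolutions are locally bounded [11, Proposition 12]. The weak Harnack inequality [11, Theorem 5] implies the following for $r\le1$. There are a cylinder $Q^-\subset Q_r(z_0)$ and constants $\delta\in(0,1)$ and $C$, depending only on $d$ and the bounds on $A$ and $f_1$, such that a nonnegative supersolution in $Q_r(z_0)$ which is at least $\alpha$ on half of $Q^-$ satisfies
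$$w\ge\delta\alpha-Cr^2\|f_0\|_\infty\qquad\text{a.e. in }Q_{r/40}(z_0). \tag{17}$$

Let $\ell$ be the supremum of $\psi$ on a cylinder. Apply Lemma 6 with $\zeta=0$ and $\beta$ convex and constant on $(-\infty,\ell]$. Then $\beta'(u_n)\nu_n=0$ in the cylinder, so (16) holds for $w=u$ and these $\beta$.

Taking $\beta$ of quadratic growth shows that $(u-\ell)^+$ is locally in $L^\infty_tL^2_{x,v}$. Since $u\ge\psi$, so is $u$. By approximating $\beta(\max(\cdot,\ell))$, we see that $\max(u,\ell)$ is a subsolution with source $f_01_{\{u>\ell\}}$. In particular $u$ is locally bounded. Lemma 6 with $\beta$ concave and nondecreasing shows that $u$ is a supersolution.

We conclude by an oscillation argument in the manner of [5]. Let $u_+$ and $u_-$ be the essential supremum and infimum of $u$ on $Q_r(z_0)$. Put $\omega(r)=u_+-u_-$ and $\ell=\sup_{Q_r(z_0)}\psi$.

If $\ell\ge(u_++u_-)/2$, then $\omega(r)\le2(\ell-u_-)\le2\operatorname{osc}_{Q_r(z_0)}\psi$. Otherwise one of the nonnegative supersolutions $u-u_-$ and $u_+-\max(u,\ell)$ is at least $\omega(r)/2$ on half of $Q^-$, and (17) applies. In both cases,
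$$\omega(r/40)\le(1-\delta/2)\,\omega(r)+2\operatorname{osc}_{Q_r(z_0)}\psi+Cr^2 .$$

By iteration, $\omega(r)\to0$ locally uniformly in $z_0$, at a power rate if $\psi$ is Hölder continuous. Locally, every Euclidean ball of radius $c_0r^3$ lies in a cylinder of radius $r$, for some $c_0>0$. Hence $u$ has a continuous, respectively Hölder continuous, version. This is its quasi-continuous version, so $\nu$ vanishes on $\{u>\psi\}$. ∎

### 6.3. The transport derivative of the solution

The last result shows that the derivative $Y$ cannot be moved onto $u$ in (14), and that solutions cannot in general be sought in $W$, the class used in [2]. The construction adapts an example of Wachsmuth [24] on positive parts.

**Proposition 6.** *In the kinetic case with Lebesgue measure, let $\mathcal A=J$ and $g=0$. In every nonempty open set $Q$ there is a compactly supported Hölder continuous obstacle $\psi\in W_0$ for which $Yu\notin V'$.*

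*Proof.* Choose nonzero smooth functions $\chi(x,v)\ge0$ and $\eta\ge0$ with compact supports, such that $\operatorname{supp}\eta\subset(1,2)$ and $\{t_0\}\times\operatorname{supp}\chi\subset Q$. For large $k_0$, put
$$\psi=\sum_{k\ge k_0}2^{-k/2}\,\eta\big(4^k(t-t_0)\big)\sin(2^kv_1)\,\chi(x,v).$$
The terms have disjoint time supports, and $\psi$ is Hölder continuous. The $k$-th term has squared norm $O(2^{-k})$ in $V$. Its derivative along $Y$ has squared norm $O(2^{-k})$ in $V'$, because $\sin(2^kv_1)=-2^{-k}\partial_{v_1}\cos(2^kv_1)$. So $\psi\in W_0$.

We have $u=R\psi\ge\psi^+$, and $u=0$ for $t<t_0$ by causality. If $Yu\in V'$, then $t\mapsto(u,\chi)_t$ belongs to $H^1$ near $t_0$. Hence $(u,\chi)_t\le C2^{-k}$ for $t\le t_0+2\cdot4^{-k}$.

On the other hand, $\int(\sin2^kv_1)^+\chi^2\,dx\,dv\to\pi^{-1}\int\chi^2\,dx\,dv$. So $(u,\chi)_t\ge c_12^{-k/2}$ on a subinterval of that range, with $c_1>0$ independent of $k$. This is a contradiction for large $k$. ∎
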